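\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,enumitem,amssymb,mathrsfs}

\newcommand\R{\mathbb{R}}
\newcommand\Rn{\mathbb{R}^n}
\newcommand\Hs{\mathscr{H}^{n-1}}
\newcommand\dH{\,\mathrm{d}\mathscr{H}^{n-1}}
\newcommand\Om{\Omega}
\newcommand\om{\omega}
\newcommand\eps{\varepsilon}
\newcommand\B{\mathbb{B}}
\newcommand\F{\mathcal{F}}
\newcommand\Adm{\mathcal{A}}
\newcommand\Uk{\mathcal{U}_k}
\newcommand\U{\mathbf{u}}
\newcommand\V{\mathbf{v}}
\newcommand\W{\mathbf{w}}
\newcommand\Z{\mathbf{z}}
\newcommand\hh{\mathbf{h}}
\newcommand\SBV{\mathrm{SBV}}
\newcommand\BV{\mathrm{BV}}
\DeclareMathOperator\vol{vol}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\diag{diag}

\newtheorem{main}{Theorem}
\newtheorem{proposition}[main]{Proposition}
\newtheorem{lemma}[main]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[main]{Definition}
\numberwithin{equation}{section}

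\begin{document}

\title[Optimal shapes for Robin spectral functionals]{A short proof of existence and regularity for optimal shapes of Robin spectral functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Nahon: a strictly increasing, coercive function of the first $k$ Robin eigenvalues has a minimizer among open sets of given measure, and minimizers are bounded, with an Ahlfors-regular boundary of finite area. One elementary comparison lemma replaces the differential calculus of multiple eigenvalues. Existence needs no induction on $k$, and regularity needs no blow-up.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix $n\geq2$ and $\beta>0$. On a bounded Lipschitz domain $\Om\subset\Rn$, the Robin eigenvalue problem reads
\[\begin{cases}-\Delta u=\lambda u&\text{in }\Om,\\ \partial_\nu u+\beta u=0&\text{on }\partial\Om.\end{cases}\]
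Its eigenvalues $0<\lambda_1(\Om;\beta)\leq\lambda_2(\Om;\beta)\leq\dots$ are the cooling rates of a body that loses heat through its surface in proportion to the temperature there.

Optimal shapes may have cracks, so we need these eigenvalues on every open set $\Om$ of finite measure. For $v\in\SBV(\Rn)$, let $\overline v,\underline v$ be the two traces on the jump set $J_v$, and let both denote the approximate limit of $v$ elsewhere. They are defined $\Hs$-almost everywhere. Set
\[Q_\Om(v)=\int_\Om|\nabla v|^2+\beta\int_{\partial\Om}(\overline v^2+\underline v^2)\dH ,\]
and let $H(\Om)$ be the vector space of all $v\in\SBV(\Rn)$ that vanish a.e.\ outside $\Om$, belong to $H^1(\Om)$, and satisfy $Q_\Om(v)<\infty$. Then
\begin{equation}\label{defopen}
\lambda_i(\Om;\beta):=\inf_{V\subset H(\Om),\ \dim V=i}\ \max_{v\in V\setminus\{0\}}\frac{Q_\Om(v)}{\int v^2}.
\end{equation}
On Lipschitz domains these are the usual eigenvalues. Our subject is the problem
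\begin{equation}\label{pb}
\min\big\{F(\lambda_1(\Om;\beta),\dots,\lambda_k(\Om;\beta)):\ \Om\subset\Rn\text{ open},\ |\Om|=m\big\}.
\end{equation}

\subsection{State of the art}

Balls minimize $\lambda_1$, by the work of Bossel \cite{B86} and Daners \cite{D06}, and two equal balls minimize $\lambda_2$ \cite{K09}. Bucur and Giacomini recast such questions as free discontinuity problems \cite{BG10,BG15} and obtained relaxed minimizers of $\lambda_k$ \cite{BG19}. The form $Q_\Om$ comes from this line of work, see \cite{BFG18}.

To recover an open set from a relaxed minimizer, one must show that the jump set is essentially closed. De Giorgi, Carriero and Leaci \cite{DCL89} did this for the Mumford--Shah functional by a blow-up argument. Scalar Robin problems were treated by Bucur and Luckhaus \cite{BL14}, through a monotonicity formula, and by Caffarelli and Kriventsov \cite{CK16}.

Problem \eqref{pb} was solved by Nahon \cite{N21}, whose proof is the only one we know. It uses directional derivatives of functions of symmetric matrices, a penalization of the volume, Moser iteration, a density estimate for the support, concentration-compactness with induction on $k$, and a vectorial version of the blow-up of \cite{DCL89,CK16}. The same paper contains a separate result on the multiplicity of $\lambda_k$ at its minimizers, which we do not discuss.

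\subsection{Statement of the main result}

Let $\Gamma=\{\lambda\in\R^k:0<\lambda_1\leq\dots\leq\lambda_k\}$, ordered componentwise. We assume that $F:\Gamma\to\R_+$ tends to $+\infty$ with its last variable, and that for each compact $\Gamma'\subset\Gamma$ there are $a,b>0$ such that
\begin{equation}\label{HypF}
a\sum_i(\lambda_i-\nu_i)\leq F(\lambda)-F(\nu)\leq b\sum_i(\lambda_i-\nu_i)\qquad\text{whenever }\nu\leq\lambda\text{ in }\Gamma'.
\end{equation}
These are the bounds on the partial derivatives of $F$ used in \cite{N21}. The existence of directional derivatives, also assumed there, is not needed.

\begin{main}\label{main1}
For every $m>0$, problem \eqref{pb} has a solution. Every solution $\Om$ is bounded and satisfies $\Hs(\partial\Om)\leq C$. It is contained in a solution $\Om^*$ such that $\Hs(\Om^*\setminus\Om)=0$, $\partial\Om^*$ is rectifiable, and
\begin{equation}\label{Ahlfors}
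C^{-1}r^{n-1}\leq\Hs(\partial\Om^*\cap\B_{x,r})\leq Cr^{n-1}\qquad(x\in\partial\Om^*,\ 0<r\leq1).
\end{equation}
The constant $C$ depends only on $(n,m,\beta,F)$.
\end{main}

The passage to $\Om^*$ is unavoidable, since removing a point does not change the eigenvalues. In \cite{N21} the eigenvalues of non-smooth sets are defined slightly differently from \eqref{defopen}. Section \ref{discussion} explains the difference and gives the corresponding statement.

The proof has four steps.
\begin{itemize}[label=\textbullet]
\item \textbf{Comparison}. At a minimizer, no eigenvalue can drop by much more than the others rise. This bounds the loss of total energy and of volume for any competitor (Lemma \ref{comparison}), whatever the multiplicities are.
\item \textbf{A priori estimates}. The upper and lower bounds on the eigenfunctions come from one differential inequality. The upper bound is the classical level set argument \cite{LU68}. The lower bound follows \cite{CK16,N21}.
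\item \textbf{Existence}. We work on countably many copies of $\Rn$, where a minimizing sequence loses no mass. This is the device of generalized minimizers from isoperimetric problems, see \cite{GN12,KMN16,C24}. Regularity then shows that the minimizer fits in a single copy.
\item \textbf{Regularity}. As in \cite{DCL89}, we truncate around a median and glue in a harmonic function. Here that function is written down explicitly, using the eigenvalue equation. Minimality is then needed only up to a multiplicative constant, which is what the first step provides.
\end{itemize}
We use the theory of $\BV$ functions \cite{AFP00}, the scalar compactness theorem of \cite{BG10}, and two classical facts about measures in the last step. No result of \cite{N21} is used.

\section{Relaxed framework}

Let $X=\Rn\times\mathbb N$ be a disjoint union of copies of $\Rn$, called sheets, at infinite distance from one another. We identify $\Rn$ with one sheet. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $(n,m,\beta,F)$.

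\begin{definition}
Let $\U:X\to\R^k$ be such that $|\U|\U\in\SBV(X;\R^k)$. The approximate gradient, jump set and traces of $\U$ are obtained from those of $|\U|\U$, with $\nabla\U=0$ on $\{\U=0\}$. For a Borel set $\om\subset X$, define the $k\times k$ matrices
\[A(\U)_{ij}=\int_Xu_iu_j,\qquad B(\U;\om)_{ij}=\int_\om\nabla u_i\cdot\nabla u_j+\beta\int_{J_\U\cap\om}(\overline{u_i}\,\overline{u_j}+\underline{u_i}\,\underline{u_j})\dH .\]
Put $E(\U;\om)=\Tr B(\U;\om)$ and $\vol(\U)=|\{\U\neq0\}|$. We omit $\om$ when $\om=X$. The class $\Uk$ consists of those $\U$ with $E(\U)<\infty$, and
\[\Adm=\{\U\in\Uk:\ A(\U)\text{ is invertible},\ \vol(\U)\leq m\}.\]
For $\U\in\Adm$, let $\lambda(\U)\in\Gamma$ be the list of eigenvalues of $B(\U)$ relative to $A(\U)$, and let $\F(\U)=F(\lambda(\U))$. A \emph{relaxed minimizer} is a minimizer of $\F$ on $\Adm$. After a linear change of its components, any $\U\in\Adm$ is \emph{normalized}: $A(\U)=I$ and $B(\U)=\diag\lambda(\U)$.
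\end{definition}

If $\Phi:\R^k\to\R^l$ is Lipschitz and $\Phi(0)=0$, then $\Phi(\U)\in\mathcal U_l$ and $J_{\Phi(\U)}\subset J_\U$. Indeed, $\big||y|y-|y'|y'\big|$ is comparable to $(|y|+|y'|)|y-y'|$, so $|\Phi(\U)|\Phi(\U)$ is a Lipschitz function of $|\U|\U$.

The chain rule gives
\begin{equation}\label{chain}
\big|D(|\U|\U)\big|(\om)\leq C\big(\|\U\|_{L^2(\om)}E(\U;\om)^{1/2}+E(\U;\om)\big).
\end{equation}
Applying the chain rule to truncations shows in the same way that $H(\Om)^k\subset\Uk$. We combine \eqref{chain} with the embedding $\BV\subset L^{n/(n-1)}$, on $X$ or on a unit cube $P$, and with the inequalities of H\"older and Young. This yields
\begin{align}
\int_X|\U|^2&\leq C\vol(\U)^{1/n}E(\U)\qquad\text{if }\vol(\U)\leq m,\label{FK}\\
\int_P|\U|^2&\leq C\,|P\cap\{\U\neq0\}|^{1/n}\Big(\int_P|\U|^2+E(\U;P)\Big).\label{FKloc}
\end{align}
By \eqref{FK}, applied to linear combinations of the components, $\lambda_1\geq c_0>0$ on $\Adm$. Since $F(c_0,\dots,c_0,t)\to\infty$ as $t\to\infty$, there is also a constant $\Lambda$ with
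\begin{equation}\label{bounds}
c_0\leq\lambda_1(\U)\leq\lambda_k(\U)\leq\Lambda\qquad\text{whenever }\F(\U)\leq\inf_\Adm\F+1.
\end{equation}

\begin{proposition}\label{compactness}
Let $\U^j\in\Uk$ be supported in $\Rn$, with $\|\U^j\|_{L^2}+E(\U^j)$ bounded. A subsequence converges a.e.\ and in $L^2_{\rm loc}$ to some $\U\in\Uk$. For every open $\om\subset\Rn$ and every $\xi\in\R^k$,
\[\xi\cdot B(\U;\om)\xi\leq\liminf_j\ \xi\cdot B(\U^j;\om)\xi ,\]
and this holds for each of the two integrals in $B$ separately.
\end{proposition}

\begin{proof}
For nonnegative scalar functions this is \cite[Theorem 2]{BG10}. The energies of the positive and negative parts add up, so it holds for each scalar sequence $\xi\cdot\U^j$. This gives the limit $\U$, and $Y=|\U|\U$ is in $\BV$ by \eqref{chain}.

For $\phi\in C^1_c(\R^k\setminus\{0\})$, the functions $\phi(|\U^j|\U^j)$ are uniformly bounded, with gradients bounded in $L^2$ and jump sets of bounded measure. So $\phi(Y)\in\SBV_{\rm loc}$ by Ambrosio's theorem \cite[Theorems 4.7, 4.8]{AFP00}. Hence the Cantor part of $DY$ is concentrated on $\{Y=0\}$, where it vanishes \cite[Proposition 3.92]{AFP00}. Thus $Y\in\SBV$.

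By Fubini's theorem, $J_{\xi\cdot\U}=J_\U$ up to an $\Hs$-null set for almost every $\xi$. For such $\xi$,
\[\xi\cdot B(\U;\om)\xi=E(\xi\cdot\U;\om)\leq\liminf_jE(\xi\cdot\U^j;\om)\leq\liminf_j\xi\cdot B(\U^j;\om)\xi,\]
and likewise for each integral. All the matrices are therefore bounded, and the inequality extends to every $\xi$ by continuity.
\end{proof}

\section{Strictly increasing functionals}

\subsection{A priori estimates}

In this subsection $\U$ is a normalized relaxed minimizer and $\lambda=\lambda(\U)$.

\begin{lemma}[Comparison]\label{comparison}
Let $\eta\geq0$ and $\V\in\Uk$ satisfy
\[B(\V)\leq B(\U)+\eta I,\qquad A(\V)\geq(1-\eta)I,\qquad\vol(\V)\leq m+\eta.\]
Then $E(\U)-E(\V)\leq C\eta$ and $m-\vol(\V)\leq C\eta$. In particular, $\vol(\U)=m$.
\end{lemma}

\begin{proof}
Both left-hand sides are at most $k\Lambda+m$, so we may assume that $\eta$ is small. Let $b_1\leq\dots\leq b_k$ be the eigenvalues of $B(\V)$, so that $b_i\leq\lambda_i+\eta$. Let $\W\in\Adm$ be the dilation of $\V$ by the factor $t=(m/\vol(\V))^{1/n}$. The dilation multiplies $A$ by $t^n$, and the two integrals in $B$ by $t^{n-2}$ and $t^{n-1}$. With $s=\max(t^{-1},t^{-2})\leq1+C\eta$, we get
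\[\lambda_i(\W)\leq\frac{s\,b_i}{1-\eta}\leq\lambda_i+C\eta .\]
Let $\nu_i=\min(\lambda_i,\lambda_i(\W))$. By minimality and \eqref{HypF} on $\Gamma\cap[c_0,\Lambda+1]^k$,
\[a\sum_i(\lambda_i-\nu_i)\leq F(\lambda)-F(\nu)\leq F(\lambda(\W))-F(\nu)\leq C\eta .\]
So $\lambda_i(\W)\geq\lambda_i-C\eta$, and therefore $s\,b_i\geq\lambda_i-C\eta$ for all $i$. Summing over $i$ and using $s\leq1+C\eta$ gives the first estimate. Taking $i=1$ and using $b_1\leq\lambda_1+\eta$ gives $s\geq1-C\eta$. This is the second estimate, because $s^n=\vol(\V)/m$ when $\vol(\V)\leq m$. The last claim is the case $\V=\U$, $\eta=0$.
\end{proof}

\begin{lemma}\label{equation}
Suppose that $(\U,v)\in\mathcal U_{k+1}$ vanishes a.e.\ where $\U$ does, and has the same jump set as $\U$. Then for every $i$,
\[q(u_i,v):=\int_X\nabla u_i\cdot\nabla v+\beta\int_{J_\U}(\overline{u_i}\,\overline v+\underline{u_i}\,\underline v)\dH=\lambda_i\int_Xu_iv .\]
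\end{lemma}

\begin{proof}
Diagonalize $q$ relative to the $L^2$ product on $V=\operatorname{span}(u_1,\dots,u_k,v)$. The first $k$ eigenvalues satisfy $\nu_i\leq\lambda_i$ by the min-max principle. The corresponding eigenvectors form some $\V\in\Adm$ with $\lambda_i(\V)\leq\nu_i$. As $F$ is strictly increasing, minimality forces $\nu_i=\lambda_i$. So $u_1$ minimizes the Rayleigh quotient on $V$, and is an eigenvector. By induction, $u_i$ minimizes it on the orthogonal complement of $u_1,\dots,u_{i-1}$, and is an eigenvector too.
\end{proof}

\begin{proposition}\label{apriori}
There are $\delta,M>0$, depending only on $(n,m,\beta,F)$, such that $\delta\leq|\U|\leq M$ a.e.\ on $\{\U\neq0\}$. Consequently $\U\in\SBV(X;\R^k)$ and $\Hs(J_\U)\leq C$.
\end{proposition}

\begin{proof}
Let $g$ be monotone and absolutely continuous on $[t_1,t_2]\subset(0,\infty)$, and let $\alpha>0$. Then
\begin{equation}\label{ODE}
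0<g\leq C\ \text{ and }\ g\leq C(t|g'|)^{1+\alpha}\text{ a.e.}\quad\Longrightarrow\quad t_2/t_1\leq C'(C,\alpha),
\end{equation}
as one sees by integrating $|(g^{\alpha/(1+\alpha)})'|\geq c/t$.

\emph{Upper bound.} Let $v=(u_i-t)_+$ and $g(t)=\int v\leq\sqrt m$, so that $|g'(t)|=\vol(v)\leq t^{-2}$ for a.e.\ $t>0$. Lemma \ref{equation} gives $E(v)\leq q(u_i,v)=\lambda_i\int(v+t)v$. By \eqref{FK},
\[\int v^2\leq C|g'|^{1/n}\Big(\int v^2+tg\Big).\]
For $t$ above some constant $t_1\geq1$, the first term on the right is absorbed. Since $g^2\leq|g'|\int v^2$, we obtain $g\leq C(t|g'|)^{1+1/n}$. By \eqref{ODE}, $g$ vanishes beyond a constant. The same applies to $-u_i$.

\emph{Lower bound.} Let $\Sigma_t=\partial^*\{|\U|>t\}\setminus J_\U$ and
\[g(t)=\int_{\{|\U|\leq t\}}|\U|\,\big|\nabla|\U|\big|\leq C.\]
The coarea formula for $|\U|^2$ shows that $g$ is absolutely continuous, with $g'(t)=t\Hs(\Sigma_t)$. For a.e.\ $t$, the set $\{|\U|>t\}$ has finite perimeter, $|\U|=t$ holds $\Hs$-a.e.\ on $\Sigma_t$, and $|\overline\U|,|\underline\U|\neq t$ holds $\Hs$-a.e.\ on $J_\U$. For such $t$, the functions $\V=\U1_{\{|\U|>t\}}$ and $\Z=\U-\V$ lie in $\Uk$ \cite[Theorem 3.84]{AFP00}, and
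\[B(\V)+B(\Z)=B(\U)+2\beta\int_{\Sigma_t}\U\otimes\U\dH .\]
The last matrix has trace $2\beta tg'(t)$. So Lemma \ref{comparison} applies to $\V$ with $\eta=2\beta tg'(t)+t^2\vol(\Z)$, and gives $E(\Z)+\vol(\Z)\leq C\eta$. For $t$ below some constant $t_2$, this becomes
\begin{equation}\label{low}
E(\Z)+\vol(\Z)\leq Ctg'(t).
\end{equation}
By \eqref{FK},
\[g(t)\leq\|\Z\|_{L^2}E(\Z)^{1/2}\leq C\vol(\Z)^{\frac1{2n}}E(\Z)\leq C(tg'(t))^{1+\frac1{2n}}.\]
By \eqref{ODE}, $g=0$ on $(0,\delta)$ for a constant $\delta\in(0,t_2]$. Then \eqref{low} says that $|\{0<|\U|\leq t\}|=0$ for a.e.\ $t<\delta$.

Finally, $\U$ is now a Lipschitz function of $|\U|\U$, and $\beta\delta^2\Hs(J_\U)\leq E(\U)\leq k\Lambda$.
\end{proof}

\subsection{Existence of a relaxed minimizer}

\begin{proposition}\label{existence}
The functional $\F$ attains its minimum on $\Adm$.
\end{proposition}

\begin{proof}
Let $(\U^j)$ be a normalized minimizing sequence. By \eqref{bounds} we may assume that $\lambda(\U^j)\to\lambda\in\Gamma$. Tile the sheets by the unit cubes centred at integer points. For each $j$, list cubes $P^j_1,P^j_2,\dots$ by decreasing value of $|P\cap\{\U^j\neq0\}|$. This value is at most $m/N$ for any cube other than the first $N$. Summing \eqref{FKloc} over those cubes gives
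\begin{equation}\label{tight}
\int_{P_1^j\cup\dots\cup P_N^j}|\U^j|^2\geq k-CN^{-1/n}.
\end{equation}

Let $x^j_l$ be the centre of $P^j_l$. Along a diagonal subsequence, each pair $l,l'$ satisfies one of two alternatives: either $x_l^j$ and $x^j_{l'}$ eventually lie in the same sheet and differ by a fixed vector, or their distance tends to infinity. The first alternative is an equivalence relation. Let $L\subset\mathbb N$ contain one index from each class. By Proposition \ref{compactness} and a further extraction, $\U^j(x_l^j+\cdot)$ converges on $\Rn$ for each $l\in L$. Define $\U$ to be this limit on the $l$-th sheet, and zero on the remaining sheets.

For a finite set $L'\subset L$ and $R>0$, the balls $\B_{x^j_l,R}$, $l\in L'$, are disjoint when $j$ is large. Lower semicontinuity on these balls gives, as $L'$ and $R$ increase,
\[B(\U)\leq\diag\lambda,\qquad A(\U)\leq I,\qquad\vol(\U)\leq m,\]
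and $\U\in\Uk$ by \eqref{chain}. Given $N$, the balls eventually contain $P^j_1,\dots,P^j_N$ if $L'$ and $R$ are large enough. So \eqref{tight} yields $\Tr A(\U)\geq k$, whence $A(\U)=I$. Thus $\U\in\Adm$ and $\F(\U)\leq F(\lambda)=\inf_\Adm\F$.
\end{proof}

\subsection{Regularity of minimizers}

Let $\U$ again be a normalized relaxed minimizer, and write
\[e(\V;\om)=\int_\om|\nabla\V|^2+\Hs(J_\V\cap\om).\]
We need two properties of $\U$ on a ball $\B=\B_{x,r}$ with $r\leq1$.

First, let $\V\in\SBV(X;\R^k)$ be bounded and equal to $\U$ outside $\B$, with $e(\V;\overline\B)<\infty$. Lemma \ref{comparison} applies with $\eta=E(\V;\overline\B)+Cr^n$, and gives $E(\U;\overline\B)\leq C(E(\V;\overline\B)+r^n)$. By Proposition \ref{apriori}, it follows that
\begin{equation}\label{quasi}
e(\U;\B)\leq C(1+\|\V\|_{L^\infty}^2)\big(e(\V;\overline\B)+r^n\big).
\end{equation}
The choice $\V=\U1_{X\setminus\B}$ provides a constant $C_0\geq1$ such that
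\begin{equation}\label{upper}
e(\U;\B)\leq C_0r^{n-1}.
\end{equation}

Second, for $\varphi\in C^1_c(\B)$ we may use $v=\varphi1_{\{\U\neq0\}}=\varphi\min(|\U|/\delta,1)$ in Lemma \ref{equation}. Since $|\U|\leq M$,
\begin{equation}\label{almost}
\Big|\int_\B\nabla u_i\cdot\nabla\varphi\Big|\leq C\big(r^n+\Hs(J_\U\cap\B)\big)\|\varphi\|_{L^\infty}.
\end{equation}

\begin{lemma}[Decay]\label{decay}
Let $p=(n+1)(3n+2)$. There is a constant $C_1$ with the following property. Suppose that $0<\tau\leq\frac14$, that $0<r\leq\sigma\leq\theta\leq C_0$, and that $\sigma\leq\tau^p$. If
\[\Hs(J_\U\cap\B_{x,r})\leq\sigma r^{n-1}\qquad\text{and}\qquad e(\U;\B_{x,r})\leq\theta r^{n-1},\]
then $e(\U;\B_{x,\tau r})\leq C_1\tau\theta\,(\tau r)^{n-1}$.
\end{lemma}

\begin{proof}
Let $\mathbf c$ be a vector of medians of the components of $\U$ on $\B_{x,r}$. On the unit ball $\B_1$, set
\[\Z(y)=\frac{\U(x+ry)-\mathbf c}{\sqrt{\theta r}},\qquad\mu(\om)=\theta\int_\om|\nabla\Z|^2+\Hs(J_\Z\cap\om).\]
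Then $\mu(\B_1)\leq\theta$, $\|\nabla\Z\|_{L^2}\leq1$ and $\Hs(J_\Z)\leq\sigma$. By \eqref{almost}, the divergence $f$ of the approximate gradient $\nabla\Z$ is a measure on $\B_1$, of mass at most $C(r+\sigma)\sqrt{r/\theta}\leq C\sigma$.

\emph{Truncation.} Let $\W$ be obtained by truncating each component of $\Z$ at $\pm\sigma^{-1/2}$, and let $s=\frac{2n}{n-1}>2$. The function $|w_i|w_i$ has median zero and jumps of size at most $2/\sigma$. The Sobolev--Poincar\'e inequality in $\BV(\B_1)$ gives
\[\|w_i\|_{L^s}^2\leq C\big|D(|w_i|w_i)\big|(\B_1)\leq C(\|w_i\|_{L^2}+1).\]
Hence $\|\W\|_{L^s}\leq C$, and the set $S=\{\W\neq\Z\}$ has measure $|S|\leq C\sigma^{n/(n-1)}$.

\emph{Harmonic approximation.} The measure $g=D\W-\nabla\Z\,\mathrm dy$ on $\B_1$ has mass at most
\[\int_S|\nabla\Z|+C\sigma^{-1/2}\Hs(J_\Z)\leq C\sigma^{1/2},\]
and $\Delta\W=f+\operatorname{div}g$ in $\B_1$. Extend $f$ and $g$ by zero, and let $G$ be the fundamental solution of $\Delta$. Then
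\[\hh=\W-G*f-\operatorname{div}(G*g)\]
is harmonic in $\B_1$. Since $G$ and $\nabla G$ are locally integrable, $\|\W-\hh\|_{L^1(\B_1)}\leq C\sigma^{1/2}$. In particular $\hh$ is bounded in $L^1(\B_1)$, so $|\hh|+|\nabla\hh|\leq C$ on $\B_{1/2}$. Interpolation between $L^1$ and $L^s$ now yields
\begin{equation}\label{close}
\int_{\B_{1/2}}|\W-\hh|^2\leq C\sigma^{\frac1{n+1}}\leq C\tau^{3n+2}.
\end{equation}

\emph{Gluing.} Let $d=\tau^{n+1}$. By averaging, there is $\rho\in(\tau,2\tau)$ such that
\[\mu(\B_\rho\setminus\B_{\rho-d})\leq\frac{3d\theta}\tau=3\theta\tau^n,\qquad\Hs(S\cap\partial\B_\rho)\leq\frac{3|S|}\tau\leq C\theta\tau^n,\]
and such that the traces of $\Z$ and $\W$ on $\partial\B_\rho$ are their restrictions. For the second bound we used $|S|\leq C\theta\sigma^{1/(n+1)}$. Let $\zeta$ be the radial function equal to $1$ on $\B_{\rho-d}$, to $0$ outside $\B_\rho$, and affine in $|y|$ in between. Define
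\[\V=\zeta\hh+(1-\zeta)\W\ \text{ in }\B_\rho,\qquad\V=\Z\ \text{ in }\B_1\setminus\B_\rho .\]
Up to a null set, the jumps of $\V$ in $\overline{\B_\rho}$ lie in $J_\Z\cap(\B_\rho\setminus\B_{\rho-d})$ or in $S\cap\partial\B_\rho$. Together with \eqref{close}, this gives
\begin{align*}
\theta\int_{\B_\rho}|\nabla\V|^2+\Hs(J_\V\cap\overline{\B_\rho})
&\leq C\theta\int_{\B_\rho}\Big(|\nabla\hh|^2+\frac{|\W-\hh|^2}{d^2}\Big)\\
&\quad+C\mu(\B_\rho\setminus\B_{\rho-d})+\Hs(S\cap\partial\B_\rho)\leq C\theta\tau^n .
\end{align*}
The function $\mathbf c+\sqrt{\theta r}\,\V$ is bounded by a constant, because $\U$ and $\hh$ are. Scaled back and extended by $\U$, it is a competitor in \eqref{quasi} on $\B_{x,\rho r}$. As $r\leq\theta$, we conclude that
\[e(\U;\B_{x,\tau r})\leq C\big(\theta\tau^nr^{n-1}+(\tau r)^n\big)\leq C_1\theta\tau^nr^{n-1}.\qedhere\]
\end{proof}

\begin{proposition}\label{regularity}
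There is an open set $\Om_\U\subset X$, contained in finitely many balls, which agrees with $\{\U\neq0\}$ up to a Lebesgue-null set, and whose boundary agrees with $J_\U$ up to an $\Hs$-null set. This boundary satisfies \eqref{Ahlfors}.
\end{proposition}

\begin{proof}
Fix $\tau_1\leq\frac14$ such that $C_1\tau_1\leq1$ and such that $\eps_1=\tau_1^p$ is smaller than the volume of the unit ball of $\R^{n-1}$. Then fix $\tau_0\leq\tau_1$ with $C_1C_0\tau_0\leq\eps_1$, and put $\eps_0=\tau_0^p$.

Suppose that $\Hs(J_\U\cap\B_{x,r})\leq\eps_0r^{n-1}$ for some $r\leq\eps_0$. By \eqref{upper} and Lemma \ref{decay} with $(\tau,\sigma,\theta)=(\tau_0,\eps_0,C_0)$, the inequality
\[e(\U;\B_{x,\rho})\leq\eps_1\rho^{n-1}\]
holds for $\rho=\tau_0r$. By the same lemma with $(\tau_1,\eps_1,\eps_1)$, it passes from $\rho$ to $\tau_1\rho$, so it holds at arbitrarily small radii. Hence $x$ is not a point of density one of $J_\U$.

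The set $J_\U$ is rectifiable with finite measure, so it has density one at $\Hs$-almost all of its points \cite[Theorem 2.63]{AFP00}. These points are dense in the support $K$ of the restriction of $\Hs$ to $J_\U$. Therefore
\begin{equation}\label{density}
cr^{n-1}\leq\Hs(J_\U\cap\B_{x,r})\leq C_0r^{n-1}\qquad(x\in K,\ 0<r\leq1).
\end{equation}
Since $J_\U$ has density zero $\Hs$-a.e.\ outside itself \cite[Theorem 2.56]{AFP00}, the sets $K$ and $J_\U$ agree up to an $\Hs$-null set. By \eqref{density} and $\Hs(J_\U)\leq C$, every $1$-separated subset of $K$ is finite, so $K$ is compact.

On $X\setminus K$, the function $\min(|\U|,\delta)$ is in $H^1_{\rm loc}$ and takes only the values $0$ and $\delta$. It is thus constant on each connected component. Let $\Om_\U$ be the union of the components where it equals $\delta$. Then $\partial\Om_\U\subset K$. Conversely, $\U=0$ a.e.\ near any point outside $\overline{\Om_\U}$, so such a point is not in $K$. Hence $\partial\Om_\U=K$. Finally, $\Om_\U$ has finite measure and compact boundary, so it is bounded in each sheet and meets only finitely many sheets.
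\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We write $\lambda(\Om)=(\lambda_i(\Om;\beta))_{i\leq k}$.

\emph{Existence.} Let $\Om\subset\Rn$ be open, with $|\Om|=m$. For each $i\leq k$, choose a subspace that realizes \eqref{defopen} up to $1/j$. Diagonalize $Q_\Om$ on the sum of these $k$ subspaces, and let $\U^j$ consist of the first $k$ orthonormal eigenvectors. Then $\U^j\in\Adm$, $A(\U^j)=I$, and
\begin{equation}\label{Ritz}
B(\U^j)\leq\diag\big(Q_\Om(u^j_i)\big)_{i\leq k}\leq\diag\lambda(\Om)+\tfrac1jI .
\end{equation}
It follows that $F(\lambda(\Om))\geq\min_\Adm\F$.

Now take a normalized relaxed minimizer $\U$, given by Proposition \ref{existence}. By Proposition \ref{regularity} it has finitely many bounded pieces, one per occupied sheet. Translating them far apart into one sheet, we may assume that $\Om_\U\subset\Rn$. We have $|\Om_\U|=m$ and $u_i\in H(\Om_\U)$, and the matrix of $Q_{\Om_\U}$ on $u_1,\dots,u_k$ is $B(\U)$. So $\lambda(\Om_\U)\leq\lambda(\U)$. Hence $\Om_\U$ solves \eqref{pb}, and the minimum in \eqref{pb} equals $\min_\Adm\F$.

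\emph{Arbitrary solutions.} Let $\Om$ be any solution, and let $\U$ be a limit of the sequence $\U^j$ above, given by Proposition \ref{compactness}. The $\U^j$ are supported in $\Om$, which has finite measure, and are bounded in $L^{2n/(n-1)}$ by \eqref{chain}. So they converge in $L^2(\Rn)$. Thus $A(\U)=I$ and $B(\U)\leq\diag\lambda(\Om)$. Consequently $\U$ is a relaxed minimizer, and $B(\U)=\diag\lambda(\Om)$ because $F$ is strictly increasing.

Lower semicontinuity gives $\Hs(J_\U\cap\Om)=0$, so $\Om$ does not meet $\partial\Om_\U$. Also $\U\neq0$ a.e.\ in $\Om$, since $\vol(\U)=m$. Therefore $\Om$ is a subset of full measure of the bounded solution $\Om^*:=\Om_\U$. In particular $\partial\Om=\partial\Om^*\cup N$, where $N=\Om^*\setminus\Om$. By Propositions \ref{apriori} and \ref{regularity}, it only remains to show that $\Hs(N)=0$.

\emph{The set $N$ is negligible.} Suppose not. By Frostman's lemma \cite[Theorem 8.8]{M95}, there are a ball $\B$ with $\overline\B\subset\Om^*$ and a nonzero measure $\mu$, compactly supported in $N\cap\B$, with $\mu(\B_{x,r})\leq r^{n-1}$ for all $x$ and $r$. Such a measure satisfies $\mu\leq C\Hs$. It also satisfies the Meyers--Ziemer inequality \cite[Theorem 5.12.4]{Z89}:
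\[\int(\overline g+\underline g)\,\mathrm d\mu\leq C_\B\|g\|_{\BV(\B)}\qquad\text{for nonnegative }g\in\BV(\B).\]
By \eqref{Ritz}, $\limsup_j\sum_iQ_\Om(u^j_i)\leq E(\U)$. By lower semicontinuity, the gradient term and the jump term outside $\overline\B$ already contribute at least $E(\U)$ in the limit. Hence
\[I_j:=\int_{\partial\Om\cap\B}\big(|\overline{\U^j}|^2+|\underline{\U^j}|^2\big)\dH\longrightarrow0 .\]
Let $g_j=(\delta^2/4-|\U^j|^2)_+$. Since $|\U|\geq\delta$ on $\B$, the measure $m_j$ of $\B\cap\{g_j>0\}$ tends to zero. So $\|g_j\|_{\BV(\B)}\leq C(m_j+m_j^{1/2}+I_j)\to0$. We integrate the traces of the inequality $\delta^2/4\leq g_j+|\U^j|^2$ against $\mu$, and find
\[\tfrac{\delta^2}2\,\mu(\B)\leq C_\B\|g_j\|_{\BV(\B)}+CI_j\longrightarrow0,\]
a contradiction.
\end{proof}

\subsection{Discussion of the conventions}\label{discussion}

In \cite{N21}, the eigenvalues of an open set $\Om$ are defined by minimizing $\lambda_i(\U)$ over functions supported in $\Om$ with $J_\U\subset\partial\Om$. Only the jump set is charged, rather than all of $\partial\Om$. This has two consequences. First, deleting a closed Lebesgue-null set never increases the eigenvalues, so the regularity of an arbitrary minimizer can only hold modulo such sets. Second, the comparison with the relaxed problem, there as here, requires one function $\U$ to serve for all $i\leq k$; otherwise $\lambda_1$ could ignore a slit that $\lambda_2$ uses. The functional treated in that convention is therefore
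\[\Om\mapsto\inf\big\{\F(\U):\ \U\in\Adm,\ |\{\U\neq0\}\setminus\Om|=\Hs(J_\U\setminus\partial\Om)=0\big\}.\]
Our proof covers it as well. It is bounded below by $\min_\Adm\F$, with equality at $\Om_\U$. For an arbitrary minimizer $\Om$, we repeat the step on arbitrary solutions with a normalized minimizing sequence for this infimum. This shows that $\Om$ is a subset of full measure of a bounded minimizer $\Om^*$ that satisfies $\Hs(\partial\Om^*)\leq C$ and \eqref{Ahlfors}.

Finally, suppose that $F$ is Lipschitz and that its one-sided partial derivatives are positive at each point, with no locally uniform lower bound. Apart from strict monotonicity, we used the left inequality in \eqref{HypF} only in Lemma \ref{comparison}, at the single point $\lambda=\lambda(\U)$. It still holds there. Indeed, any $\nu\leq\lambda$ in $\Gamma$ lies below some $\lambda-te_i\in\Gamma$ with $t\geq c(\lambda)|\lambda-\nu|$, and the left derivative of $F$ at $\lambda$ in the $i$-th variable is positive. All conclusions then remain true, with constants that also depend on the optimal eigenvalues.

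\end{document}
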